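\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\def\R{\mathcal R}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\Diff{\operatorname{Diff}}
\def\Id{\operatorname{Id}}

\title{\bf Persistence of heterodimensional cycles of arbitrary coindex in high regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A heterodimensional cycle of coindex one can be $C^r$-approximated by robust heterodimensional dynamics located arbitrarily close to the cycle. We show that this local statement fails in every higher coindex. Nevertheless, we prove the approximation theorem in every coindex, and for $r=2,\dots,\infty$, for all diffeomorphisms with a hyperbolic limit set. With no assumption on the limit set, we prove it when a strong invariant manifold takes part in the cycle, and also when the strong invariant manifolds avoid the chain-recurrence class of the cycle. The only case left open is one in which the $C^r$ connecting lemma, for perturbations that keep the cycle, fails for a strong invariant manifold.

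\tableofcontents

\section{Introduction}

A heterodimensional cycle joins two saddles whose unstable manifolds have different dimensions. One of its connections is not transverse, so the cycle is easy to destroy. The persistence problem asks whether a small perturbation can always replace it by a robust configuration of the same kind. This is the counterpart of Newhouse's theorem on homoclinic tangencies, and it is the step that leads from the cycles in Palis' density conjecture \cite{Pa00} to open sets of non-hyperbolic systems.

When the dimensions differ by one, the problem was solved by Bonatti and D\'iaz \cite{BD08} in the $C^1$ topology and by Li and Turaev \cite{LT} in all regularities. Li \cite{Li} then described, in terms of the moduli of the cycle, when the blenders responsible for this exist without perturbation. All three works take place in a small neighborhood of the cycle.

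For larger differences, the closest work is that of Barrientos, D\'iaz, Ki, Lizana and P\'erez \cite{BDKLP}. They treat $C^1$ perturbations of \emph{non-escaping} cycles of coindex two. These are partially hyperbolic cycles with real central multipliers in which the strong stable manifold of one saddle and the strong unstable manifold of the other both contain heteroclinic orbits. They explain heuristically that orbits may otherwise escape and destroy recurrence, and they leave higher regularity aside. Here we consider high regularity and arbitrary coindex, including the escaping cycles.

\subsection{Robust heterodimensional dynamics in arbitrary coindex}

Throughout, $\mathcal M$ is a closed manifold of dimension $d$ and $r\in\{2,\dots,\infty\}$. A basic set is a compact, transitive, locally maximal hyperbolic set, and its index is the dimension of its unstable bundle. Our terminology is that of \cite{LT,Li}.

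\begin{defi}
A diffeomorphism has \emph{heterodimensional dynamics} if it has basic sets $\Lambda_1,\Lambda_2$ of different indices with $W^u(\Lambda_1)\cap W^s(\Lambda_2)\ne\emptyset$ and $W^u(\Lambda_2)\cap W^s(\Lambda_1)\ne\emptyset$. These dynamics are \emph{robust} if the same holds for the continuations of $\Lambda_1,\Lambda_2$ for all $C^1$-close diffeomorphisms.

A \emph{heterodimensional cycle} consists of hyperbolic periodic orbits $L_1,L_2$ of indices $d_1<d_2$ and of two orbits $\Gamma^0\subset W^u(L_1)\cap W^s(L_2)$ and $\Gamma^1\subset W^u(L_2)\cap W^s(L_1)$. Its \emph{coindex} is $c=d_2-d_1$.
\end{defi}

Let $\R$ be the \emph{closure} in $\Diff^r(\mathcal M)$ of the set of diffeomorphisms with robust heterodimensional dynamics. It is invariant under $f\mapsto f^{-1}$. We will use

\begin{thm*}[{\cite[Theorem A]{LT}}]
Every $f\in\Diff^r(\mathcal M)$ with a heterodimensional cycle of coindex one belongs to $\R$.
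\end{thm*}

We say that a chain-recurrence class has a \emph{hyperbolic limit set} if it contains finitely many disjoint basic sets whose union contains the $\alpha$- and $\omega$-limit sets of all its points. This is the classical setting for the bifurcation of cycles \cite{NP76}.

\begin{thma}\label{A}
Let $f\in\Diff^r(\mathcal M)$ have a chain-recurrence class with a hyperbolic limit set. If the class contains periodic orbits of different indices, then $f\in\R$.
\end{thma}

Nothing is assumed about the indices, the multipliers or the geometry of the connections. The spectral decomposition of hyperbolic limit sets \cite{Ne72} gives

\begin{cor}
If the limit set of $f$ is hyperbolic, for instance if $f$ satisfies Axiom A, and $f$ has heterodimensional dynamics of any coindex, then $f$ is $C^r$-approximated by diffeomorphisms with robust heterodimensional dynamics.
\end{cor}

\subsection{The role of the strong invariant manifolds}

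Let $\lambda$ be a stable multiplier of $L_1$ of maximal modulus, and order the unstable multipliers of $L_2$ so that $|\gamma_1|\le\dots\le|\gamma_{d_2}|$. The \emph{central multipliers} are the multipliers of $L_1$ of modulus $|\lambda|$ and those of $L_2$ of modulus $|\gamma_1|$. We call them \emph{simple} if, counted with multiplicity, each of these two groups is one real number or one nonreal conjugate pair. The remaining stable multipliers of $L_1$ then define $W^{ss}(L_1)$, and the remaining unstable multipliers of $L_2$ define $W^{uu}(L_2)$. The next result makes no assumption on the limit set.

\begin{thma}\label{B}
Let $f\in\Diff^r(\mathcal M)$ have a heterodimensional cycle of coindex $c\ge2$ with simple central multipliers. Then $f\in\R$ in each of the following cases:
\begin{enumerate}
\item[(1)] $W^u(L_2)$ meets $W^{ss}(L_1)$, or $W^s(L_1)$ meets $W^{uu}(L_2)$;
\item[(2)] the chain-recurrence class of the cycle meets neither $W^{ss}(L_1)\setminus L_1$ nor $W^{uu}(L_2)\setminus L_2$;
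\item[(3)] $c=2$ and some central multiplier is nonreal; or $\lambda$ is nonreal and $|\gamma_{c-1}|<|\gamma_c|$.
\end{enumerate}
\end{thma}

Case (1) contains the non-escaping cycles of \cite{BDKLP}. It is remarked there that robust cycles of coindex one can be obtained from those by the approach of \cite{LT}. Case (2) is the opposite situation, in which the orbits do escape.

Between (1) and (2) lies the case where pseudo-orbits reach a strong manifold but true orbits do not. \emph{We do not settle this case in general}, so we do not prove that every heterodimensional cycle lies in $\R$. We do show that the only possible obstruction is the failure of a $C^r$ version of Hayashi's connecting lemma \cite{Ha97}.

\begin{cor}\label{alt}
Let $f\notin\R$ have a heterodimensional cycle, with any coindex and any multipliers. After possibly replacing $f$ by $f^{-1}$ and exchanging $L_1$ with $L_2$, the map $f$ is a $C^r$-limit of diffeomorphisms $g$ with the following properties. The continuations of $L_1,L_2$ form a cycle with simple central multipliers, and
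$$\overline{W^u(L_2)}\cap\big(W^{ss}(L_1)\setminus L_1\big)\ne\emptyset .$$
However, $W^u(L_2)\cap W^{ss}(L_1)=\emptyset$ for every diffeomorphism $C^r$-close to $g$ for which $L_1,L_2$ still form a cycle.
\end{cor}

\subsection{Absence of robust dynamics near the cycle}

In coindex one, a generic two-parameter unfolding produces robust heterodimensional dynamics in every neighborhood of the cycle \cite{LT,Li}. In higher coindex no number of parameters suffices.

\begin{thma}\label{C}
Let $f\in\Diff^\infty(\mathcal M)$ have a heterodimensional cycle of coindex $c\ge2$ such that all multipliers of $L_1,L_2$ are real and the genericity conditions of Section \ref{s:real} hold. Let $\{f_\eps\}$ be any smooth finite-parameter family with $f_0=f$. Then the cycle has a neighborhood $U$ such that, for all small $\eps$, any heterodimensional dynamics of $f_\eps$ whose basic sets and connecting orbits lie in $U$ involve only $L_1$ and $L_2$. In particular, $f_\eps$ has no robust heterodimensional dynamics in $U$.
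\end{thma}

Thus Theorems \ref{A} and \ref{B} cannot be proved by working near the four given orbits.

\subsection{Plan of the proofs}

In Section \ref{s:types} we reduce Theorem \ref{B} and Corollary \ref{alt} to two results on non-degenerate cycles. In Section \ref{s:return} we show that suitable first return maps converge to maps with one- or two-dimensional dynamics. The cross-form description of these maps and the use of arithmetic conditions follow \cite{LT,Li}. Section \ref{s:config} gives four finite configurations of heteroclinic orbits, each of which forces $f\in\R$.

The main new step is in Section \ref{s:global}. We follow a curve or a surface inside $W^u(L_2)\cap W^s(L_1)$, possibly far from the given cycle, and find one of these configurations by an extremal argument. Theorems \ref{A} and \ref{C} are proved in Sections \ref{s:hyp} and \ref{s:real}.

\section{Results for non-degenerate cycles}\label{s:types}

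\subsection{Local maps and transition maps}

Let $g\in\Diff^\infty(\mathcal M)$ have a cycle of coindex $c\ge2$. Choose $O_i\in L_i$, of period $\tau_i$, and let $F_i$ be the restriction of $g^{\tau_i}$ to a neighborhood of $O_i$.

\smallskip\noindent{\bf C1.} The multipliers of each $L_i$ are simple and non-resonant, and two of them have the same modulus only if they are complex conjugate.\smallskip

By Sternberg's theorem \cite{St58}, there are $C^\infty$ coordinates $(x,p)\in E^s\times\mathbb R^{d_1}$ near $O_1$ and $(y,q)\in E^u\times\mathbb R^{d-d_2}$ near $O_2$ in which
$$F_1(x,p)=(Ax,A'p),\qquad F_2(y,q)=(By,B'q).$$
Here $A,B'$ are linear contractions and $A',B$ are linear expansions. We extend $F_1,F_2$ linearly to the whole spaces.

Put $a=|\lambda|$. Let $E^c\subset E^s$ be the central eigenspace of $A$ and $\Pi$ the spectral projection onto it, so that $\ker\Pi$ corresponds to $W^{ss}(O_1)$.

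Put $b=|\gamma_c|$. Write $E^u=E^-\oplus E^0\oplus E^+$, according to whether the eigenvalues have modulus less than, equal to or greater than $b$. Let $\Pi^0$ be the spectral projection onto $E^0$. Give $E^c$ and $E^0$ Euclidean structures in which $A/a$ and $B/b$ are isometries. Fix a splitting $E^u=H\oplus N$ with
$$\dim N=c,\qquad E^-\subset N\subset E^-\oplus E^0,\qquad E^+\subset H\subset E^+\oplus E^0,$$
and set
$$\rho=\min\{\dim E^c,\ \dim(N\cap E^0)\}\in\{1,2\}.$$
Thus $\rho=2$ exactly when $\lambda$ is nonreal and $\gamma_{c-1},\gamma_c$ are a conjugate pair.

\smallskip\noindent{\bf C2.} With $\theta=-\ln a/\ln b$, the numbers $1,\ \theta,\ \arg\lambda/2\pi,\ \theta\arg\gamma_c/2\pi$ are rationally independent. The third is omitted if $\lambda$ is real, and the fourth if $\gamma_c$ is real.\smallskip

Let $F_{12}:(\xi,p)\mapsto(\eta,q)$ be the iterate of $g$ along $\Gamma^0$, from a neighborhood of a point of $W^u_{loc}(O_1)$ to a neighborhood of a point of $W^s_{loc}(O_2)$. If $\partial\eta_H/\partial p$ is invertible, then $F_{12}$ can be written as
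\begin{equation}\label{F12}
\eta_N=\Phi(\xi,\eta_H),\qquad p=P_1(\xi,\eta_H),\qquad q=P_2(\xi,\eta_H),\qquad \Phi(0,0)=0 .
\end{equation}
We then define
$$K_0=\Pi^0\,\partial_\xi\Phi(0)\,\Pi,\qquad J=\Pi^0\,\partial_{\eta_H}\Phi(0)\,\Pi^0|_H,\qquad v(y)=y_N-Jy_H,\qquad V=K_0(E^s)\subset N\cap E^0.$$

\noindent{\bf C3.} The map $\partial\eta_H/\partial p$ is invertible and $K_0$ has rank $\rho$.\smallskip

Let $\iota_1:E^s\to W^s(O_1)$ and $\iota_2:E^u\to W^u(O_2)$ be the injective immersions that extend the local coordinates and conjugate $A,B$ to $g^{\tau_1},g^{\tau_2}$. For $n\in\mathbb Z$ put
$$\Sigma_n=\{(x,y)\in E^s\times E^u:\ g^n(\iota_2y)=\iota_1x\}.$$
This is a closed set. Its elements $\sigma=(x_\sigma,y_\sigma)$ are called \emph{heteroclinic points}. If $(x,y)$ is a heteroclinic point, then so is $(A^ix,B^jy)$ for all integers $i,j$, and it represents the same orbit. Where the intersection is transverse, $\Sigma_n$ is a $c$-dimensional manifold whose projections to $E^s$ and $E^u$ are injective immersions.

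The \emph{transition map} of $\sigma\in\Sigma_n$ is the germ
$$T_\sigma=F_1^{-j}\circ g^{\,n+j(\tau_1+\tau_2)}\circ F_2^{-j},\qquad (y_\sigma,0)\mapsto(x_\sigma,0),$$
which does not depend on the large integer $j$. We call $\sigma$ \emph{regular} if the derivative of the $p$-component of $T_\sigma(\cdot,0)$ is invertible on $\ker v$. In that case, for $w\in N$ near $v(y_\sigma)$ and small $\bar p$, the equations $v(y)=w$ and $T_\sigma(y,0)=(\bar x,\bar p)$ determine
$$\bar x=X_\sigma(w,\bar p).$$
The map $X_\sigma(w):=X_\sigma(w,0)$ is an immersion. We write $X'_\sigma$ for its derivative at $v(y_\sigma)$.

\smallskip\noindent{\bf C4.} The orbit $\Gamma^1$ is represented by a regular heteroclinic point.\smallskip

We call $g$ \emph{non-degenerate} if C1--C4 hold for both $g$ and $g^{-1}$.

The following observation will be used repeatedly. Take finitely many heteroclinic points on distinct orbits. Each point of these orbits is isolated in their union with $L_1\cup L_2\cup\Gamma^0$. Hence a $C^\infty$-small perturbation of $g$ can compose the maps $T_\sigma$, independently and on either side, with any diffeomorphisms close to the identity. It leaves $F_{12}$ and the germs of $F_1,F_2$ unchanged. Since $\R$ is closed, we may make such changes when proving that $g\in\R$. In particular, we can make any of the points regular without moving it.

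\begin{lem}\label{prep}
Every $f\in\Diff^r(\mathcal M)$ with a cycle of coindex $c\ge2$ is a $C^r$-limit of non-degenerate diffeomorphisms $g$. These can be chosen with $W^u(L_2)$ transverse to $W^s(L_1)$. Alternatively, if the central multipliers of $f$ are simple and $\Gamma^1\subset W^{ss}(L_1)$, they can be chosen to keep this inclusion.
\end{lem}

\begin{proof}
Smooth $f$ and change its multipliers to obtain C1 and C2. Compact parts of the invariant manifolds move slightly, and so do those of $W^{ss}(L_1)$ when the central multipliers are simple. Small translations near one point of $\Gamma^0$ and one point of $\Gamma^1$ restore the connections. Changing the derivative at these two points gives C3 and C4.

Finally, take a neighborhood of $L_1\cup L_2\cup\Gamma^0$ whose closure misses a fundamental domain of $W^u(L_2)$. Every orbit of $W^u(L_2)\cap W^s(L_1)$ passes through that domain. So the Kupka--Smale argument gives transversality by a perturbation supported outside the neighborhood. A small perturbation of this kind preserves C1--C4.
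\end{proof}

\subsection{The local and the global theorem}

\begin{thm}\label{local}
A non-degenerate $g$ belongs to $\R$ if (a) $W^u(L_2)$ meets $W^{ss}(L_1)$, or (b) $\lambda$ is nonreal and $\rho=1$, or (c) $c=\rho=2$.
\end{thm}

\begin{thm}\label{global}
Let $g$ be non-degenerate, with $W^u(L_2)$ transverse to $W^s(L_1)$. Then $g\in\R$ provided that
\begin{equation}\label{esc}
\overline{W^u(L_2)}\cap W^{ss}(L_1)\subset L_1\qquad\text{and}\qquad\overline{W^s(L_1)}\cap W^{uu}(L_2)\subset L_2 .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{alt}]
Cases (1) and (3) follow from Lemma \ref{prep} and Theorem \ref{local}, applied to $f$ or to $f^{-1}$.

Now suppose that $f\notin\R$ has a cycle. By \cite{LT}, its coindex is at least two. Lemma \ref{prep} gives non-degenerate $g_n\to f$ outside $\R$ with transverse $W^u(L_2)$ and $W^s(L_1)$. By Theorem \ref{global} they violate \eqref{esc}. After passing to a subsequence, and to inverses if necessary, they violate its first part. The complement of $\R$ is open, so Corollary \ref{alt} follows from case (1).

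Choose $x_n\in\overline{W^u(L_2)}\cap W^{ss}(L_1)\setminus L_1$ for $g_n$. By iterating, we place $x_n$ in $W^s_{loc}(O_1)$, at a distance from $O_1$ lying between two fixed small positive constants. Any limit $x$ of the $x_n$ lies in $W^s_{loc}(O_1)\setminus\{O_1\}$ for $f$ and is reached from $L_2$ by arbitrarily fine pseudo-orbits of $f$. Therefore
\begin{equation}\label{inclass}
x\ \text{ belongs to the chain-recurrence class of $L_1$ and $L_2$.}
\end{equation}
If the central multipliers of $f$ are simple, then $x\in W^{ss}(L_1)$ by the continuity of local strong stable manifolds. This proves case (2).
\end{proof}

\section{First return maps}\label{s:return}

Let $g$ be non-degenerate. Let $\K$ be the set of linear maps
$$K=\alpha\,QK_0Q':E^s\to V,\qquad\alpha>0 .$$
Here $Q'$ is any rotation of $E^c$ if $\lambda$ is nonreal, and $Q'=\Id$ otherwise. Similarly, $Q$ is any rotation of $E^0=V$ if $\rho=2$, and $Q=\Id$ otherwise. For $K\in\K\cup\{0\}$, $\nu\in N$ and a regular $\sigma$, the \emph{limit map} with data $(K,\nu,\sigma)$ is
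\begin{equation}\label{limit}
\varphi(x)=X_\sigma(\nu+Kx).
\end{equation}
It is defined for all $x$ such that $\nu+Kx$ is close to $v(y_\sigma)$.

For small $\mu\in N$, let $g_\mu$ be a perturbation supported near one point of $\Gamma^0$ that adds $\mu$ to the right-hand side of the first equation in \eqref{F12}. Its support is taken disjoint from the finitely many heteroclinic orbits in use. We study the return maps
$$T_\sigma\circ F_2^m\circ F_{12}\circ F_1^k:(x,p)\mapsto(\bar x,\bar p)$$
of $g_\mu$. A point $(x,p)$ outside the chart stands for $F_1^j(x,p)$, with $j$ large and fixed.

\begin{lem}\label{conv}
Let $K\in\K$ and let $\sigma$ be regular. There are $k_n,m_n\to\infty$ and linear maps $\mu_n:N\to N$ tending to zero such that the return map of $g_{\mu_n(\nu)}$ has the cross form
\begin{equation}\label{cross}
\bar x=\varphi_n(x,\bar p;\nu),\qquad p=\chi_n(x,\bar p;\nu),
\end{equation}
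where $\varphi_n\to X_\sigma(\nu+Kx,\bar p)$ and $\chi_n\to0$ in $C^1$ on compact parts of the domain.

The sequences can be chosen so that the same diffeomorphisms have a second sequence of return maps, converging in the same sense. Its limit may be prescribed to have either the data $(0,\nu,\sigma')$ or the data $(K',0,\sigma')$, for any $K'\in\K$ and any regular $\sigma'$.
\end{lem}

\begin{proof}
Let $K=\alpha QK_0Q'$. By C2 and Kronecker's theorem, as in \cite[Section 5.4]{Li}, there are even $k=k_n$ and $m=m_n$ tending to infinity such that
$$a^kb^m\to\alpha,\qquad a^{-k}A^k\to Q'\Pi,\qquad b^{-m}B^m|_{E^0}\to Q .$$
Let $B_m$ be equal to $B^m$ on $E^\pm$ and to $b^m\Id$ on $E^0$. Then $B^m=Q_mB_m$ with $Q_m\to Q$, where $Q$ is extended by the identity on $E^\pm$. The map $B_m$ preserves $H$ and $N$, and
$$b^{-m}B_m|_N\to\Pi^0|_N,\qquad b^mB_m^{-1}|_H\to\Pi^0|_H .$$
Put $\mu_n(\nu)=B_m^{-1}Q^{-1}\nu$ and $y=Q_m\tilde y$. By \eqref{F12}, the map $F_2^mF_{12}F_1^k$ takes $(x,p)$ to $(y,q)$ when
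$$\tilde y_N=Q^{-1}\nu+B_m\Phi(A^kx,B_m^{-1}\tilde y_H),\quad p=A'^{-k}P_1(A^kx,B_m^{-1}\tilde y_H),\quad q=B'^mP_2(A^kx,B_m^{-1}\tilde y_H).$$
For bounded $x$ and $\tilde y_H$, both arguments of $\Phi$ are $O(b^{-m})$. So the nonlinear part of $\Phi$ contributes $O(b^{-m})$ to the first equation, together with its first derivatives. Hence $p,q\to0$ and
$$\tilde y_N\to Q^{-1}\nu+\alpha K_0Q'x+J\tilde y_H$$
in $C^1$. If $\rho=2$ then $J=0$, and otherwise $Q=\Id$. In both cases the limit equation is $v(y)=\nu+Kx$. Since $\sigma$ is regular, the equation $T_\sigma(y,q)=(\bar x,\bar p)$ can be solved for $\tilde y_H$ and $\bar x$. This gives \eqref{cross}.

For the data $(0,\nu,\sigma')$, keep $m_n$ and increase $k_n$ by even numbers tending to infinity. The same computation applies with $\alpha=0$. For the data $(K',0,\sigma')$, first choose $(k_n',m_n')$ for $K'$ and then choose $(k_n,m_n)$ with $m_n-m_n'\to\infty$. Then $B_{m_n'}\mu_n\to0$.
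\end{proof}

We next transfer invariant manifolds from the limit maps to the diffeomorphisms.

\begin{lem}\label{manifolds}
Let the limit map $\varphi$ have a hyperbolic fixed point $x_*$ with $j$ multipliers outside the unit circle. For large $n$, the return map \eqref{cross} has a hyperbolic fixed point of index $d_1+j$ close to $(x_*,0)$. Of its multipliers, $d_1$ tend to infinity and the others tend to those of $x_*$. Moreover, the following converge in $C^1$, jointly with any parameters.
\begin{enumerate}
\item[(i)] Its local unstable manifold converges to a disc that is transverse to $\{p=0\}$ and meets it in $W^u_{loc}(x_*)\times\{0\}$.
\item[(ii)] Near any $x$ with $Kx=Kx_*$, the preimage of its local stable manifold converges to $S\times\{0\}$, where $S=\varphi^{-1}(W^s_{loc}(x_*))$.
\end{enumerate}
\end{lem}

\begin{proof}
Orbits are the solutions of
$$x_{l+1}=\varphi_n(x_l,p_{l+1}),\qquad p_l=\chi_n(x_l,p_{l+1}).$$
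In the limit the second equation becomes $p_l=0$, so the linearized system is triangular, with the hyperbolic block $D\varphi(x_*)$. The implicit function theorem gives the fixed point. Its multipliers are the roots $z$ of
$$\det\begin{pmatrix}z-\partial_x\varphi_n&-z\,\partial_{\bar p}\varphi_n\\-\partial_x\chi_n&\Id-z\,\partial_{\bar p}\chi_n\end{pmatrix}=0 .$$
This polynomial converges to $\det(z-D\varphi(x_*))$, which has degree $d-d_1$. The claim on the multipliers follows.

Now apply the implicit function theorem in spaces of bounded sequences. The solutions for $l\ge0$ near the fixed point are parametrized by the stable component of $x_0$. Those for $l\le0$ are parametrized by $p_0$ and the unstable component of $x_0$. Both families converge in $C^1$. This gives (i), and shows that the local stable manifold converges to $W^s_{loc}(x_*)\times\{0\}$.

If $Kx=Kx_*$, then $\varphi(x)=x_*$ and $D\varphi(x)=D\varphi(x_*)$. The image of this derivative contains the unstable space. Hence $\varphi$ is transverse to $W^s_{loc}(x_*)$ at $x$, and (ii) follows.
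\end{proof}

\begin{lem}[A criterion for cycles of coindex one]\label{crit}
Let $\varphi,\varphi'$ be two limit maps realized simultaneously by Lemma \ref{conv}, with linear data $K,K'$. Let them depend on a parameter $\beta$, through $\nu$ or through small changes of the transition maps. Suppose that at $\beta=0$ they have hyperbolic fixed points $x_*,x_*'$ with $j+1$ and $j$ unstable multipliers, and that $x_*-x_*'\in\ker K\cap\ker K'$. Define $S,S'$ as in Lemma \ref{manifolds}. Assume that
\begin{enumerate}
\item[(i)] $W^u_{loc}(x_*)$ is transverse to $S'$ at $x_*$;
\item[(ii)] the families $W^u_{loc}(x_*'(\beta))$ and $S(\beta)$ are transverse in the $(x,\beta)$-space at $(x_*',0)$.
\end{enumerate}
Then $g\in\R$.
\end{lem}

\begin{proof}
Lemma \ref{manifolds} gives periodic orbits of indices $d_1+j+1$ and $d_1+j$. By (i), the unstable manifold of the first meets the stable manifold of the second for all small $\beta$ and large $n$. By (ii), the opposite intersection occurs at some $\beta_n\to0$. These diffeomorphisms tend to $g$ and have cycles of coindex one, so \cite{LT} applies.
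\end{proof}

\section{Configurations that produce robust heterodimensional dynamics}\label{s:config}

Throughout this section $g$ is non-degenerate.

\subsection{One heteroclinic orbit: proof of Theorem \ref{local}}

We will use the following elementary fact. A real $2\times2$ matrix becomes symmetric after multiplication by a suitable rotation. So, if it is invertible and has distinct singular values, some multiple $\alpha Q$ of a rotation turns it into a hyperbolic matrix with exactly one expanding eigenvalue.

\begin{prop}\label{zero}
If $K_0Q'x_\sigma=0$ for some heteroclinic point $\sigma$ and some admissible $Q'$, then $g\in\R$.
\end{prop}

\begin{proof}
Change $DT_\sigma$ so that $\sigma$ is regular and $K_0Q'X_\sigma'|_V$ is invertible, with distinct singular values if $\rho=2$. This is possible because $X'_\sigma$ is injective. Choose $K=\alpha QK_0Q'$ so that $KX_\sigma'|_V$ is hyperbolic with exactly one expanding eigenvalue $\kappa$. Let $e$ be its eigenvector.

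For $\beta\in\mathbb R$ put $\nu=v(y_\sigma)+\beta e$ and consider
$$\varphi(x)=X_\sigma(\nu+Kx),\qquad\varphi'(x)\equiv X_\sigma(\nu).$$
At $\beta=0$ both maps fix $x_\sigma$, with one and zero unstable multipliers respectively. The set $S'$ is open, so condition (i) of Lemma \ref{crit} holds.

The unstable direction of $\varphi$ is $X'_\sigma e$. As $\beta$ varies, the two fixed points move with velocities $(1-\kappa)^{-1}X_\sigma'e$ and $X_\sigma'e$. These are different, which gives (ii).
\end{proof}

This proves Theorem \ref{local}(a), where $\Pi x_\sigma=0$. It also proves (b): there $K_0$ has a one-dimensional kernel in the plane $E^c$, and $Q'$ can rotate $\Pi x_\sigma$ into it. Part (c) is the following.

\begin{prop}
If $c=\rho=2$, then $g\in\R$.
\end{prop}

\begin{proof}
Here $N=V=E^0$. Take a heteroclinic point $\sigma$ and move it slightly so that $K_0x_\sigma\ne0$ and $v(y_\sigma)\ne0$. Choose $K'=\alpha'QK_0$ with $K'x_\sigma=v(y_\sigma)$. Change $DT_\sigma$ so that $\sigma$ is regular, $K'X'_\sigma$ is hyperbolic, and $K_0X'_\sigma$ is invertible with distinct singular values.

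Let $K'X'_\sigma$ have $j'$ expanding eigenvalues. Choose $K\in\K$ so that $KX'_\sigma$ is hyperbolic, with one expanding eigenvalue if $j'\in\{0,2\}$ and with none if $j'=1$. For $\beta\in N$, Lemma \ref{conv} simultaneously realizes the maps
$$x\mapsto X_\sigma(K'x),\qquad x\mapsto X_\sigma\big(v(y_\sigma)+\beta+K(x-x_\sigma)\big).$$
At $\beta=0$ both fix $x_\sigma$, and their numbers of unstable multipliers are $0$ and $1$, or $1$ and $2$, in some order. Both unstable manifolds lie in the surface $X_\sigma(N)$, so both stable manifolds are transverse to it.

Either one stable manifold is open, or one unstable manifold is open in this surface. This gives condition (i) of Lemma \ref{crit}. The first fixed point does not depend on $\beta$, while $\beta$ moves the second in all directions along the surface. This gives (ii).
\end{proof}

\subsection{Fibers of the heteroclinic set}

We call $\sigma\in\Sigma_n$ \emph{smooth} if the intersection is transverse at $\sigma$ and the map
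\begin{equation}\label{fib}
\Sigma_n\to N/V,\qquad (x,y)\mapsto v(y)\bmod V,
\end{equation}
is a submersion there. The level set of \eqref{fib} through a smooth point is locally a $\rho$-dimensional manifold, which we call the \emph{fiber}. Its tangent space at $\sigma$ depends continuously on $DT_\sigma$. A regular point is smooth, and the $x$-projection of its fiber is parametrized by $X_\sigma(v(y_\sigma)+t)$, $t\in V$.

Suppose first that $\lambda$ is real. Then $\rho=1$ and $K_0x=\ell(x)e$, where $e\in N$ and $\ell$ is a linear form with $\ell\circ A=\lambda\ell$. We are free to change the signs of $\ell$ and $e$ together.

\begin{prop}\label{pair}
Let $\lambda$ be real, and let $\sigma_i=(x_i,y_i)$, $i=0,1$, be heteroclinic points on distinct orbits such that
$$\ell(x_0)=\ell(x_1)>0,\qquad v(y_1)-v(y_0)=\Delta e,\qquad\Delta>0 .$$
Suppose that $\sigma_1$ is smooth and that a tangent vector $(\dot x,\dot y)$ to its fiber, with $v(\dot y)=\dot t\,e$, satisfies
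\begin{equation}\label{slope}
|\dot t|\,\ell(x_1)<\Delta\,|\ell(\dot x)| .
\end{equation}
Then $g\in\R$.
\end{prop}

\begin{proof}
Make both points regular. The strict inequality \eqref{slope} persists. Put $K=(\Delta/\ell(x_1))K_0$ and $\nu=v(y_0)$. The map $\varphi(x)=X_{\sigma_1}(\nu+Kx)$ fixes $x_1$. Its only nonzero multiplier is $\Delta\,\ell(\dot x)/(\dot t\,\ell(x_1))$, which is expanding by \eqref{slope}.

Compose $T_{\sigma_0}$ with the translation by a small $\beta\in E^s$. The limit map with data $(0,\nu,\sigma_0)$ is then the constant $\varphi'\equiv x_0+\beta$, while $\varphi$ does not depend on $\beta$. We have $Kx_0=Kx_1$, the set $S'$ is open, and $\beta$ moves the fixed point of $\varphi'$ in all directions. So Lemma \ref{crit} applies.
\end{proof}

When $\rho=2$ we use homoclinic tangencies and the following special case of \cite[Theorem 1]{LLST}. The genericity conditions required there can be obtained by a small perturbation, as explained in that paper.

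\begin{thm*}[\cite{LLST}]
Let a hyperbolic periodic orbit of $f\in\Diff^r(\mathcal M)$ have a homoclinic tangency. Suppose that its unstable multipliers of minimal modulus are a simple nonreal pair $z,\bar z$, and that $|zz'|<1$ for every stable multiplier $z'$. Then $f\in\R$.
\end{thm*}

\begin{prop}\label{fold}
Let $\rho=2$. Suppose that at some smooth point $\sigma$ the restriction of $(x,y)\mapsto\Pi x$ to the fiber has a singular derivative. Then $g\in\R$.
\end{prop}

\begin{proof}
Make $\sigma$ regular. The fiber then has a tangent vector with $\dot x\neq0$ and $|\Pi\dot x|/|\dot x|$ small. Composing $T_\sigma$ with a linear map close to the identity restores $\Pi\dot x=0$. Since $X_\sigma$ is an immersion, a further small change of the 2-jet makes
$$h(t)=K_0\big(X_\sigma(v(y_\sigma)+t)-x_\sigma\big),\qquad t\in V,$$
a fold at $0$. Thus, in suitable orthonormal coordinates,
$$h(t)=t_1e_1+t_2^2e_2+O(t_1^2+|t_1t_2|+|t_2|^3),$$
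with $e_1,e_2$ linearly independent.

\emph{Rescaling.} Take $K=\alpha QK_0$ and $\nu=v(y_\sigma)-Kx_\sigma+\beta$ with $\beta\in V$. The variable $t=\nu+Kx-v(y_\sigma)$ semiconjugates the limit map \eqref{limit} to
$$t\mapsto\beta+\alpha Qh(t).$$
For large $\alpha$ choose $Q$ with $Qe_1=(8/\alpha,c_1)$, and write $Qe_2=(c_2,c_3)$. The numbers $c_1,c_2$ are bounded away from $0$ and $\infty$. Put
$$s=-\frac1{\alpha^2c_1c_2},\qquad s'=\frac{s}{\alpha c_1},\qquad t=(s'w,\,su),\qquad\beta=(s'M,0).$$
Since $s\asymp\alpha^{-2}$ and $s'\asymp\alpha^{-3}$ in absolute value, the map becomes
$$G_M(u,w)=(w,\ M+8w-u^2),$$
up to terms that are $O(\alpha^{-1})$ in $C^1$ on compact sets. This is the Mira map, which also arises near homoclinic tangencies \cite{GST08}.

\emph{A critical homoclinic orbit.} Write $M=\tau^2-7\tau$, so that $(\tau,\tau)$ is a fixed point. At $\tau=16$ its multipliers are $4\pm4i$. Near $(0,-16)$, the equation $G_M^2(u,w)=(\tau,\tau)$ is equivalent to
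\begin{equation}\label{hom}
w=-\tau,\qquad u^2=\tau(\tau-16).
\end{equation}
At $\tau=16$, define a backward orbit $(u_l,u_{l+1})$ of $(u_0,u_1)=(0,-16)$ by
$$u_l=\sqrt{144+8u_{l+1}-u_{l+2}},\qquad l<0 .$$
The numbers $\delta_l=u_l-16$ satisfy $(u_l+16)\delta_l=8\delta_{l+1}-\delta_{l+2}$. We have $|\delta_0|=16$ and $|\delta_{-1}|<4$. By induction, $u_l^2\ge112$ and $|\delta_l|\le\frac9{16}\max\{|\delta_{l+1}|,|\delta_{l+2}|\}$ for $l\le-2$. So this orbit tends to the fixed point and avoids the critical line $u=0$. Hence an iterate of $G_M$ maps a disc in the local unstable manifold diffeomorphically onto a neighborhood of $(0,-16)$.

\emph{A tangency.} Fix a small $\eps>0$, then a large $\alpha$, and then take $n$ large. Lemma \ref{manifolds} gives a periodic orbit with two multipliers close to $4\pm4i$. Its other multipliers tend to $0$ or $\infty$.

Continue its local unstable manifold along the finite orbit above, using \eqref{cross}, and intersect it with the stable manifold from Lemma \ref{manifolds}(ii). Homoclinic points then correspond to the zeros of a map from a closed $(2+d_1)$-dimensional ball to $\mathbb R^{2+d_1}$, and transverse ones correspond to non-degenerate zeros. This map is $C^1$-close to one whose zeros are given by \eqref{hom} together with $p=0$.

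So it has no zeros on the boundary for $|\tau-16|\le\eps$, no zeros at all for $\tau=16-\eps$, and a zero for $\tau=16+\eps$. At the least $\tau$ for which a zero exists, that zero is degenerate. This is a homoclinic tangency to which \cite{LLST} applies. Letting $n\to\infty$ gives $g\in\R$.
\end{proof}

\section{Escaping cycles: proof of Theorem \ref{global}}\label{s:global}

If $E^-=0$, then $c=2$ and $\gamma_1$ is nonreal, so Theorem \ref{local}(b) or (c) applies to $g^{-1}$. We therefore assume that $E^-\ne0$. In particular $V\ne N$. By Theorem \ref{local}(b), we may also assume that $\lambda$ is real or $\rho=2$.

\subsection{A fiber with a proper central coordinate}

Choose $n$ such that $\Sigma_n$ contains a regular point. The image of \eqref{fib} then has interior. By Sard's theorem it contains a regular value $\nu+V$ with $\nu\notin V$. Let $\Theta$ be a connected component of the preimage of this value. It is a $\rho$-dimensional manifold without boundary, it is closed in $E^s\times E^u$, and all its points are smooth.

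\begin{lem}\label{proper}
On $\Theta$, the coordinate $y$ stays in a compact subset of $E^u\setminus\{0\}$. The function $|\Pi x|$ is positive on $\Theta$ and has compact sublevel sets.
\end{lem}

\begin{proof}
Consider the set of $x$-components of all heteroclinic points. It is invariant under $A^{\pm1}$. By \eqref{esc}, $|\Pi x|$ is bounded away from zero on its intersection with any compact subset of $E^s\setminus\{0\}$. Write a large $x$ from this set as $A^{-j}\hat x$, with $\hat x$ in a fixed compact annulus. Then $|\Pi x|=a^{-j}|\Pi\hat x|$. So $\Pi x$ never vanishes on this set, and $|\Pi x|\to\infty$ as $x\to\infty$.

In the same way, the component of $y$ in the central eigenspace of $B$ tends to infinity as $y\to\infty$ over heteroclinic points. That eigenspace lies in $E^-$. The $E^-$-component of $y$ equals that of $v(y)$, so it is constant on $\Theta$. Hence $y$ is bounded on $\Theta$. It is bounded away from zero because $v(y)\in\nu+V$. Since $\Theta$ is closed, the lemma follows.
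\end{proof}

Suppose that $\rho=2$. Then $|\Pi x|$ attains a positive minimum on the surface $\Theta$. At that point the derivative of $\Pi x|_\Theta$ is singular, and Proposition \ref{fold} finishes the proof.

\subsection{The case of a real central multiplier}

Now let $\lambda$ be real, so that $\Theta$ is a circle or a line. Choose the signs so that $\ell=\ell(x)$ is positive on $\Theta$. If $\Theta$ is a line, then $\ell\to\infty$ at both ends. Define a bounded function $t$ on $\Theta$ by $v(y)=\nu+te$. We will find a pair of points as in Proposition \ref{pair}.

We use one further perturbation. Suppose that $dt=d\ell=0$ at a point $\sigma_1\in\Theta$. Since $\dot x\ne0$ there, we can make $d\ell\ne0$ by composing $T_{\sigma_1}$ with a linear map of the $x$-space that is centered at $x_{\sigma_1}$ and close to the identity. This does not move $\sigma_1$ and does not change $t$ on a small arc around it. We call this \emph{tilting} $\sigma_1$.

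\medskip\noindent{\bf Case 1: $t$ attains its maximum at a point $\sigma_1$.} Then $dt=0$ at $\sigma_1$. We first find a point $\sigma_0\ne\sigma_1$ of the fiber with the same value of $\ell$.

Suppose that $\Theta$ contains no such point. Then $\ell-\ell(\sigma_1)$ has a constant sign on $\Theta\setminus\{\sigma_1\}$. For a circle this follows from connectedness, and for a line from the behavior at the ends. So $\sigma_1$ is a strict extremum of $\ell$. Fix a small arc around $\sigma_1$ and tilt $\sigma_1$ slightly. The function $\ell-\ell(\sigma_1)$ now changes sign at $\sigma_1$, while it still has equal signs at the two ends of the arc. Hence it vanishes at a second point $\sigma_0$ of the arc.

In either situation $t(\sigma_0)\le t(\sigma_1)$. The two points lie on distinct orbits. Indeed, otherwise $x_{\sigma_0}=A^jx_{\sigma_1}$, the equality of the values of $\ell$ forces $j=0$, and then $\sigma_0=\sigma_1$. We can therefore change $T_{\sigma_0}$ by a small translation in $y$ that lowers $t(\sigma_0)$ and keeps $x_{\sigma_0}$. After tilting $\sigma_1$ if necessary, we have $\Delta>0$, $\dot t=0$ and $\ell(\dot x)\ne0$. So Proposition \ref{pair} applies.

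\medskip\noindent{\bf Case 2: $t^*=\sup t$ is not attained.} Then $\Theta$ is a line. Choose a compact arc $I\subset\Theta$ such that $\ell(I)$ contains an interval $[s,a^{-2}s]$, and put $\Delta_0=t^*-\max_It>0$.

For $\eps>0$, Lemma \ref{proper} shows that the function $t-\eps\ln\ell$ attains its maximum at some point $\sigma_1=(x_1,y_1)$. At this point
\begin{equation}\label{ek}
dt=\eps\,d\ell/\ell .
\end{equation}
As $\eps\to0$ we have $t(\sigma_1)\to t^*$, because $\ln\ell$ is bounded below. In particular, $\sigma_1$ leaves every compact subset of $\Theta$.

Choose $(x,y_0)\in I$ and an integer $j$ with $a^{2j}\ell(x)=\ell(x_1)$. Then $\sigma_0=(A^{2j}x,y_0)$ is a heteroclinic point with the same value of $\ell$ as $\sigma_1$. For small $\eps$, the difference of the values of $t$ satisfies $\Delta>\Delta_0/2>\eps$.

We check that the two orbits are distinct. If they coincide, then $y_1=B^iy_0$, where $i$ is bounded by Lemma \ref{proper}. This confines $\sigma_1$ to a compact set that depends only on $I$, which is impossible for small $\eps$.

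If $d\ell\ne0$ at $\sigma_1$, then \eqref{ek} gives \eqref{slope}. Otherwise $dt=0$ as well, and \eqref{slope} holds after tilting. So Proposition \ref{pair} applies again, and Theorem \ref{global} is proved.\qed

\section{Classes with a hyperbolic limit set: proof of Theorem \ref{A}}\label{s:hyp}

Let $C$ be the class, and let $\Lambda$ be the union of its basic sets $\Lambda_i$. A limit set cannot be split into two disjoint closed invariant parts. So every orbit in $C\setminus\Lambda$ goes from one $\Lambda_i$ to one $\Lambda_j$. We call such an orbit an \emph{edge}.

\begin{lem}
Any two of the sets $\Lambda_i$ are joined by a directed path of edges.
\end{lem}

\begin{proof}
Otherwise $\Lambda=\Lambda^-\sqcup\Lambda^+$, where both parts are nonempty unions of the $\Lambda_i$ and no edge goes from $\Lambda^-$ to $\Lambda^+$. Let $\psi$ be a continuous function equal to $\pm1$ near $\Lambda^\pm$.

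Take arbitrarily fine pseudo-orbits $(z_j)_{j\in\mathbb Z}$ that lie in $\Lambda^-$ in the far past and in $\Lambda^+$ in the far future. The sums defined by $S_0=0$ and $S_{j+1}-S_j=\psi(z_j)$ tend to $+\infty$ in both directions. Shift each pseudo-orbit so that the minimum of these sums is at $j=0$. A limit $z$ of the points $z_0$ lies in $C$ and satisfies
$$\sum_{0\le j<l}\psi(f^jz)\ge0,\qquad\sum_{-l\le j<0}\psi(f^jz)\le0\qquad\text{for all }l\ge1 .$$
Hence $\omega(z)\subset\Lambda^+$ and $\alpha(z)\subset\Lambda^-$, a contradiction.
\end{proof}

The indices are not all equal, so some edge $\Gamma^0$ increases the index. Number the sets so that it goes from $\Lambda_1$ to $\Lambda_2$, and fix periodic orbits $L_i\subset\Lambda_i$ for $i=1,2$.

\subsection{Concatenating edges}

Take finitely many distinct edges and a marked point on each. Surround the marked points by disjoint closed balls, each of which meets the union of $\Lambda$ and these edges only at its center. Let $g_n\to f$ in $C^r$. Shadowing and transitivity in the basic sets give the following orbits for $f$, with any prescribed accuracy. By continuity, they also exist for $g_n$.
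\begin{itemize}
\item Suppose that the edge of a marked point $z$ enters $\Lambda_i$ and the edge of a marked point $z'$ leaves it. Then there are orbit segments of $g_n$ whose endpoints tend to $z$ and $z'$ and which avoid the balls in between.
\item For a periodic orbit $L\subset\Lambda_i$, the manifold $W^u(L)$ of $g_n$ contains points tending to $z'$ whose backward orbits avoid the balls. The same holds for $W^s(L)$, the point $z$ and forward orbits.
\end{itemize}
We concatenate such pieces by composing $g_n$ with diffeomorphisms that are supported in the balls and tend to the identity in $C^\infty$. Each edge may be used once.

Use $\Gamma^0$ to connect $L_1$ to $L_2$. To connect $L_2$ to $L_1$, use a path from $\Lambda_2$ to $\Lambda_1$ without repeated vertices. Such a path never enters $\Lambda_2$, so it does not contain $\Gamma^0$. Thus $f$ is a limit of diffeomorphisms with a cycle involving $L_1$ and $L_2$.

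\subsection{Connecting to the strong stable manifold}

Suppose that $f\notin\R$. Apply Corollary \ref{alt} to these approximations. After passing to inverses if necessary, we obtain $g_n\to f$ with simple central multipliers, and points
$$x_n\in W^{ss}(L_1)\cap\overline{W^u(L_2)}\quad\text{for }g_n,\qquad x_n\to x\in W^s_{loc}(O_1)\setminus\{O_1\},$$
where the $x_n$ lie in the local stable manifolds. As in \eqref{inclass}, we have $x\in C$.

We will construct $h_n\to f$ such that $h_n=g_n$ near $L_1\cup L_2$ and along the forward orbit of $x_n$, the manifold $W^u(L_1)$ meets $W^s(L_2)$, and $x_n\in W^u(L_2)$. Then $h_n\in\R$ by Theorem \ref{B}(1), which is a contradiction. The connection from $L_1$ to $L_2$ is always made along $\Gamma^0$.

\medskip\noindent{\bf Case 1: $x\notin\Lambda$.} The orbit of $x$ is an edge from some $\Lambda_i$ to $\Lambda_1$. Append it to a path from $\Lambda_2$ to $\Lambda_i$ without repeated vertices, which may be empty. The resulting edges are distinct, and none of them is $\Gamma^0$. Mark the point $x$ on the last edge and concatenate, making the last jump onto $x_n$.

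\medskip\noindent{\bf Case 2: $x\in\Lambda$.} Then $x\in\Lambda_1$. The backward orbit of $x$ may return close to $x$, and we use hyperbolicity to control these returns. Take a path from $\Lambda_2$ to $\Lambda_1$ without repeated vertices, and let $z$ be the marked point of its last edge. Choose orbit segments of $f$ that start at points tending to $z$, end at points tending to $x$, and stay near the union of $\Lambda_1$ and the forward orbit of $z$. They carry hyperbolic splittings with uniform constants. Let $\eps_n\to0$ bound the errors at their endpoints, the distance from $x_n$ to $x$, and the $C^1$-distance from $g_n$ to $f$.

Fix a small ball around $x$, disjoint from the other balls, from $L_1\cup L_2$ and from the rest of the forward orbit of $x$. Since $x$ is not periodic, we can arrange that the segments do not visit this ball during the $l$ steps before their endpoint, with $l$ as large as we wish. For small $t$ in the stable space at $x$, let $\phi_t$ be supported in the ball and equal to the translation by $t$ near $x$.

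By the shadowing lemma with boundary conditions, the $n$th segment is shadowed, within $O(\eps_n+|t|)$, by a unique orbit of $\phi_t\circ g_n$ with the following two properties. Its initial stable coordinate is that of the segment, and its final unstable coordinate is that of $x_n$. This orbit depends continuously on $t$.

Its final stable coordinate differs from that of $x_n$ by $t+R_n(t)$. Here $t$ is the contribution of the last step. The earlier visits to the ball contribute $O(\vartheta^l)|t|$, where $\vartheta<1$ is the contraction rate, and the remaining terms are $O(\eps_n)+o(|t|)$. For large $l$ we obtain
$$|R_n(t)|\le\tfrac12|t|+C_1\eps_n$$
with a constant $C_1$. Brouwer's theorem gives $t_n$ with $|t_n|\le2C_1\eps_n$ and $t_n+R_n(t_n)=0$.

So $\phi_{t_n}\circ g_n\to f$ has orbit segments that start at points tending to $z$ and end exactly at $x_n$. Concatenating along the path, for this new sequence, gives $h_n$. Theorem \ref{A} is proved.\qed

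\section{Real multipliers: proof of Theorem \ref{C}}\label{s:real}

Assume C1, with all multipliers real. Use eigencoordinates $x=(x_1,x_2,\dots)$ and $y=(y_1,y_2,\dots)$, ordered from the weakest direction to the strongest. Let $a_i$ and $b_i$ be the corresponding eigenvalues of $A$ and $B$. Let $\mathcal S$ be the set of $(\xi,\eta)$ such that $F_{12}(\xi,p)=(\eta,q)$ for some $p,q$. The genericity conditions are C1 and the following.

\smallskip\noindent{\bf G1.} The map $\partial\eta/\partial p$ is injective, so that $\mathcal S$ is a manifold of codimension $c$ on which $p,q$ are smooth functions. Near the origin, any $c$ of the coordinates on $\mathcal S$ are smooth functions of the others.

\smallskip\noindent{\bf G2.} The orbit $\Gamma^1$ is transverse. It is represented by $(x^*,y^*)\in\Sigma_n$ with $x_1^*y_1^*\ne0$, and any $c$ of the coordinates form a chart on $\Sigma_n$ near this point.\smallskip

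These conditions say that finitely many minors and coordinates do not vanish. They can be obtained by small changes of the two transition maps.

The family $f_\eps$ has finitely smooth linearizing coordinates that depend smoothly on $\eps$ \cite{IY}. We argue by contradiction, along a sequence of counterexamples in which $\eps\to0$ and $U$ shrinks to the cycle. The symbol $o(1)$ refers to this sequence.

Each passage of an orbit in $U$ along $\Gamma^0$ gives a point
$$(\xi,\eta)=(A^kx,B^{-m}y)\in\mathcal S,\qquad (x,y)=(x^*,y^*)+o(1),$$
where $k,m$ are uniformly large. We call $(k,m)$ the \emph{type} of the passage. We allow $k=\infty$, for an orbit coming from $L_1$, and $m=\infty$, for an orbit going to $L_2$.

\medskip\noindent{\bf Step 1: all passages have the same $k$, or all have the same $m$.} Let $\Delta$ denote the difference between two passages. If their values of $k$ differ and $k$ is the smaller one, then $|\Delta\xi_1|\asymp|a_1|^k$ and $\Delta\xi_i=o(\Delta\xi_1)$ for $i\ge2$. The same holds for $\eta$ if the values of $m$ differ. Since $c\ge2$, condition G1 gives
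$$|\Delta\xi_1|+|\Delta\eta_1|=O\Big(\sum_{i\ge2}|\Delta\xi_i|+\sum_{i\ge2}|\Delta\eta_i|\Big).$$
So two passages cannot differ in both $k$ and $m$. The claim follows.

\medskip\noindent{\bf Step 2: several types.} By symmetry, assume that $m$ is fixed and that $k$ takes at least two values. Solve for $\xi_1,\eta_1,\dots,\eta_{c-1}$ on $\mathcal S$, and compare a passage of minimal $k$ with one of larger $k$. This gives
$$|a_1|^k=o(|a_1|^k)+o(1)\,|b_c|^{-m}.$$
Hence $m<\infty$, and $|a_1^kb_c^m|=o(1)$ for all passages.

Now solve for $\eta_1,\dots,\eta_c$ on $\mathcal S$, and use $y_1,\dots,y_c$ as the chart in G2. This shows that the cross forms $(x,\bar p)\mapsto(\bar x,p)$ of all return maps have derivative $o(1)$. So every periodic orbit in $U$ other than $L_2$ has index $d_1$. Moreover, no other orbit in $U$ tends to $L_2$, because $m<\infty$. Thus there are no heterodimensional dynamics in $U$.

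\medskip\noindent{\bf Step 3: at most one type.} If there are no passages, or if $k$ or $m$ is infinite, then $L_1$ and $L_2$ are the only basic sets in $U$. Otherwise no orbit in $U$ leaves $L_1$ or tends to $L_2$. It then suffices to study orbits with a bi-infinite sequence of passages.

Assign the scale $|a_i|^k$ to $x_i$ and the scale $|b_i|^{-m}$ to $y_i$. Let $I$ be the set of the $c$ coordinates with the largest scales. We may assume that $I$ is fixed along the sequence.

Write the $l$th transition along $\Gamma^1$ as $(y^l,q^l)\mapsto(x^l,p^l)$. By G2, it is parametrized by the vector $Z_l$ formed by $p^l$, $q^l$ and the $I$-coordinates of $(x^l,y^l)$. By G1, the next passage expresses $p^l$, $q^{l+1}$ and the $I$-coordinates of $(x^l,y^{l+1})$ through the other coordinates of $(x^l,y^{l+1})$.

In these expressions the derivatives of $p^l$ and $q^{l+1}$ are $o(1)$. Every other partial derivative is comparable to the ratio of a scale outside $I$ to a scale in $I$. Two scales of the same family have a ratio tending to $0$ or $\infty$. So, along a subsequence, all these derivatives tend to zero, with at most one exception that has a finite nonzero limit.

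If there is no exception, the equations for $(Z_l)_{l\in\mathbb Z}$ are a contraction in the supremum norm, and there is at most one orbit. Otherwise, after reversing time if necessary, the exceptional derivative is that of some $t_{l+1}:=y_i^{l+1}$ with respect to some $x_j^l$. By G2, we have $\partial x_j^l/\partial t_l\ne0$. Write $Z_l=(t_l,r_l)$. For any two orbits we obtain
$$|\Delta r_l|+|\Delta t_{l+1}-\kappa\,\Delta t_l|\le o(1)\big(|\Delta Z_{l-1}|+|\Delta Z_l|+|\Delta Z_{l+1}|\big),$$
with a constant $\kappa\ne0$.

Put $\vartheta=\frac12\min\{|\kappa|,|\kappa|^{-1}\}$ and $D=\sup_l\vartheta^{|l|}|\Delta Z_l|$. Iterating the inequality forwards and backwards gives $D\le|\Delta t_0|+o(1)D$. Hence $t_0$ determines the orbit, and
$$\Delta t_1=(\kappa+o(1))\,\Delta t_0 .$$
So the return map on these orbits is conjugate to a monotone map of a subset of the line. The transitive sets of such a map are orbits of period at most two, and two of them cannot be connected in both directions.

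In all cases, heterodimensional dynamics in $U$ can involve only $L_1$ and $L_2$. By the Kupka--Smale theorem, such dynamics are not robust.\qed

\begin{thebibliography}{99}
\bibitem{BDKLP} P. G. Barrientos, L. J. D\'iaz, Y. Ki, C. Lizana and S. A. P\'erez, Robust heterodimensional cycles of co-index two via split blending machines, arXiv:2511.12412.
\bibitem{BD08} C. Bonatti and L. J. D\'iaz, Robust heterodimensional cycles and $C^1$-generic dynamics, \emph{J. Inst. Math. Jussieu} 7 (2008), 469--525.
\bibitem{GST08} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I, \emph{Nonlinearity} 21 (2008), 923--972.
\bibitem{Ha97} S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows, \emph{Ann. of Math.} 145 (1997), 81--137.
\bibitem{IY} Yu. S. Ilyashenko and S. Yu. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, \emph{Russian Math. Surveys} 46 (1991), no.~1, 1--43.
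\bibitem{Li} D. Li, Blender-producing mechanisms and a dichotomy for local dynamics near heterodimensional cycles, arXiv:2403.15818.
\bibitem{LLST} D. Li, X. Li, K. Shinohara and D. Turaev, Robust heterodimensional dynamics in two-parameter unfoldings of homoclinic tangencies, arXiv:2203.14075.
\bibitem{LT} D. Li and D. Turaev, Persistence of heterodimensional cycles, \emph{Invent. Math.} 236 (2024), 1413--1504.
\bibitem{Ne72} S. Newhouse, Hyperbolic limit sets, \emph{Trans. Amer. Math. Soc.} 167 (1972), 125--150.
\bibitem{NP76} S. Newhouse and J. Palis, Cycles and bifurcation theory, \emph{Ast\'erisque} 31 (1976), 43--140.
\bibitem{Pa00} J. Palis, A global view of dynamics and a conjecture on the denseness of finitude of attractors, \emph{Ast\'erisque} 261 (2000), 335--347.
\bibitem{St58} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, \emph{Amer. J. Math.} 80 (1958), 623--631.
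\end{thebibliography}

\end{document}
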